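\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\antst}{ast}
\newcommand{\D}{{\mathcal D}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Z}{{\mathbb Z}}

\title{Nearly as many neighborly spheres as spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalai conjectured that, on the logarithmic scale, neighborly $(d-1)$-spheres with $n$ vertices are as numerous as all simplicial $(d-1)$-spheres with $n$ vertices. For $d=4$ and $d=5$ we prove that the $\binom n2$-th roots of these two numbers converge in $(1,\infty]$, and that the limits $\nu_d$ and $\sigma_d$ satisfy $\nu_d\leq\sigma_d\leq\nu_d+1$.
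\end{abstract}

\subsection*{MSC} 52B05, 52B70, 57Q15, 05B30

\section{Introduction}
A simplicial $(d-1)$-sphere is \emph{neighborly} if any $\lfloor d/2\rfloor$ of its vertices form a face. Such spheres attain equality in Stanley's upper bound theorem \cite{Stanley}. Let $s(d,n)$ be the number of simplicial $(d-1)$-spheres with vertex set $[n]=\{1,\dots,n\}$, and let $\sn(d,n)$ be the number of neighborly ones. This paper is about how far apart these two numbers can be.

For $d\geq4$, constructions of Kalai \cite{Kalai} and of Nevo, Santos, and Wilson \cite{NSW}, together with the upper bound theorem, give
\[2^{\Omega(n^{\lfloor d/2\rfloor})}\leq s(d,n)\leq 2^{O(n^{\lfloor d/2\rfloor}\log n)}.\]
The lower bound is sharp for shellable spheres \cite{BZ,Yang}. It would be sharp for all spheres if the number of spheres with $N$ facets were at most exponential in $N$. Whether this is so was asked in \cite{ADJ,Gromov}, and a recent account \cite{DP} lists the question as open even for $d=4$. Kalai \cite[Section 6.3]{Kalai} predicted that, whatever the growth of $s(d,n)$ may be, neighborly spheres keep up with it.

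\begin{conjecture}\label{conj}
If $d\geq 4$, then $\log\sn(d,n)/\log s(d,n)\to1$ as $n\to\infty$.
\end{conjecture}

Progress so far has come from explicit families. Extending Shemer's work \cite{Shemer}, Padrol \cite{Padrol} obtained $\sn(d,n)\geq2^{\Omega(n\log n)}$. Novik and Zheng \cite{NZ} proved that $\sn(d,n)\geq 2^{\Omega(n^{\lfloor(d-1)/2\rfloor})}$ for $d\geq5$; see also their survey \cite{NZsurvey}. However, even a family of size $2^{\Omega(n^{\lfloor d/2\rfloor})}$ does not keep the ratio in Conjecture~\ref{conj} away from zero while the order of $\log s(d,n)$ is unknown. We compare the two numbers directly, without estimating either one. We do so for $d=4$ and $d=5$, where a sphere is neighborly exactly when its graph is complete.

\begin{theorem}\label{main}
Let $d\in\{4,5\}$. The limits
\[\sigma_d=\lim_{n\to\infty}s(d,n)^{1/\binom n2}\quad\text{and}\quad \nu_d=\lim_{n\to\infty}\sn(d,n)^{1/\binom n2}\]
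exist in $(1,\infty]$, and
\[\nu_d\leq\sigma_d\leq\nu_d+1.\]
\end{theorem}

\begin{corollary}
Let $d\in\{4,5\}$. Either $\log s(d,n)/n^2$ and $\log\sn(d,n)/n^2$ both tend to infinity, or the ratio in Conjecture~\ref{conj} converges and its limit is at least $\log\nu_d/\log(\nu_d+1)>0$.
\end{corollary}

In particular, the problem of whether $\log s(d,n)=\Theta(n^2)$ \cite[Problem 3.2]{NZsurvey} has the same answer for neighborly spheres as for all spheres, and $\sn(4,n)\geq2^{\Omega(n^2)}$. The term $+1$ comes entirely from the choice of the graph. For a graph $G$ on $[n]$ with $e(G)$ edges, let $s(d,G)$ be the number of $(d-1)$-spheres whose graph is $G$.

\begin{theorem}\label{graphs}
Let $d\in\{4,5\}$ and assume that $\nu_d<\infty$. Then, uniformly over all graphs $G$ on $[n]$,
\[s(d,G)\leq\nu_d^{\,e(G)}\cdot2^{O(n^{1.9}\log n)}.\]
Consequently, $\log\sn(d,n)/\log\max_G s(d,G)\to1$ as $n\to\infty$.
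\end{theorem}

Thus, in the finite case, Kalai's prediction is correct when spheres are counted one graph at a time. We do not settle Conjecture~\ref{conj} itself or decide whether $\nu_d$ is finite, and we prove nothing for $d\geq6$.

The proof is a packing argument. Given many spheres with the same graph $G$, we alter them slightly so that they contain a common stacked ball through all of their vertices. We then build a large \emph{host} sphere that contains many copies of this ball. The missing edges of the host form edge-disjoint copies of the altered graph, one on each ball, and they make up nearly all pairs of vertices. Gluing one of the given spheres into each ball makes the host neighborly, and these choices are independent.

Several of our tools have a history. Coning over a stacked ball that contains all vertices goes back to Walkup \cite{Walkup}, and it underlies the sewing constructions of \cite{Shemer,Padrol,NZ}. Independent local choices, such as whether to insert the axis of a bipyramid, were used to produce many spheres in \cite{PZ,NSW}. Unfolding a tree of facets is the starting point of \cite{DJ,BZ}. The proof of Lemma~\ref{steiner} uses distance layers in the spirit of Larman \cite{Larman}. The packing combines Wilson's theorem \cite{Wilson} with the classical transversal design of lines modulo an integer.

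The paper is organized as follows. Section 2 collects the operations on spheres that we need. Section 3 equips an arbitrary sphere with a standard ball, and Section 4 constructs the hosts. Theorems \ref{main} and \ref{graphs} are proved in Section 5.

\section{Preliminaries}
\subsection{Simplicial spheres and local moves}
Throughout, $d\in\{4,5\}$. A \emph{sphere} is a simplicial complex homeomorphic to $S^{d-1}$; in these dimensions it is a combinatorial manifold. We write faces as strings of vertices, $\overline\tau$ for the simplex on $\tau$, $*$ for the join, and $\antst(x,\Sigma)$ for the subcomplex of faces of $\Sigma$ that avoid the vertex $x$. The \emph{facet-ridge graph} has the facets as nodes, two of them being adjacent if they share a ridge. The facets containing a given face form a connected subgraph of it. By the upper bound theorem, a sphere with $m$ vertices has $O(m^2)$ facets.

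By \emph{subdividing} a face we mean stellar subdivision. For $3$-spheres we use two more moves.
\begin{itemize}
\item Suppose that a triangle $abc$ lies in the facets $abcu$ and $abcu'$, and that $uu'$ is not an edge. \emph{Flipping} $abc$ replaces these facets by $abuu'$, $acuu'$, and $bcuu'$. It adds $uu'$ to the graph and removes no edge.
\item Let $\D$ be a disc in the link of a vertex $w$. \emph{Splitting} $w$ along $\D$ replaces $w*\D$ by $(w'*\D)\cup(\overline{ww'}*\partial\D)$, where $w'$ is a new vertex.
\end{itemize}

\subsection{Chains and spines}
A \emph{chain} is a ball of the form $Q*\overline\tau$, where $Q$ is a path with at least one edge and $|\tau|=d-2$. Every clique in the graph of a chain is a face, and all edges of a chain lie on its boundary.

\begin{lemma}\label{glue}
Let $\Sigma$ and $\Gamma$ be spheres containing the same chain $U$. Assume that $U$ contains all vertices of $\Gamma$ and that no edge of $\Gamma$ outside $U$ is an edge of $\Sigma$. Then the facets of $\Sigma\cup\Gamma$ that are not in $U$ generate a sphere, whose graph is the union of the graphs of $\Sigma$ and $\Gamma$.
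\end{lemma}
\begin{proof}
A common face of $\Sigma$ and $\Gamma$ is a clique of $U$, so $\Sigma\cap\Gamma=U$. The new complex is therefore a connected sum of $\Sigma$ and $\Gamma$. No edge is lost, since no edge is interior to $U$.
\end{proof}

\begin{definition}
A \emph{spine} of a sphere is a face $\tau$ with $|\tau|=d-2$ whose link, which is a cycle, passes through all vertices outside $\tau$. This cycle is the \emph{binding}. A \emph{bound sphere} is a sphere with a chosen spine. Its \emph{chords} are all of its edges with both ends on the binding, including the edges of the binding.
\end{definition}

Let $B$ be a $3$-ball in a $3$-sphere $\Sigma$. Assume that $B$ contains all vertices of $\Sigma$ and that all edges of $B$ lie in $\partial B$. Let $C$ be a Hamiltonian cycle of $\partial B$, and let $\D,\D'$ be the two discs it bounds. \emph{Capping} $B$ along $C$ means replacing $B$ by
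\[(w*\D)\cup(w'*\D')\cup(\overline{ww'}*C),\]
where $w,w'$ are new. The result is a bound sphere with spine $ww'$ and binding $C$. Its chords are the edges of $\Sigma$.

\subsection{Decompositions of complete graphs}
We need the following consequence of Wilson's theorem.
\begin{theorem}[\cite{Wilson}]\label{wilson}
Let $H$ be a graph with at least one edge. For every sufficiently large $M\equiv1\pmod{2e(H)}$, the edge set of $K_M$ can be partitioned into copies of $H$.
\end{theorem}

\section{Creating a spine}
The aim of this section is to show that any sphere can be given a spine at a cost that is negligible compared with the square of its number of vertices.

\begin{definition}
Let $G$ be a graph on $[v]$, and fix a set $\tau_0$ of $d-2$ other vertices. A \emph{$G$-gadget} is a sphere with spine $\tau_0$ and binding $1,2,\dots,v$ all of whose chords are edges of $G$. It is \emph{full} if every edge of $G$ is a chord.
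\end{definition}

\begin{proposition}\label{gadgets}
Let $G_0$ be a graph on $[m]$, and let $\F$ be a nonempty family of spheres with vertex set $[m]$ whose graphs are contained in $G_0$. Then there exist $v=O(m^{1.9})$ and a graph $G$ on $[v]$ with $e(G)\leq e(G_0)+O(m^{1.9})$ such that the number of $G$-gadgets is at least $|\F|\cdot2^{-O(m^{1.9}\log m)}$. If every member of $\F$ has graph $G_0$, then the same bound holds for full $G$-gadgets.
\end{proposition}

The proof relies on two lemmas.

\begin{lemma}\label{steiner}
The facet-ridge graph of a sphere with $m$ vertices contains a tree with $O(m^{1.9})$ nodes whose facets cover all vertices.
\end{lemma}
\begin{proof}
Let $\rho=\lceil\sqrt m\,\rceil$. For a facet $F$, let $L_i$ be the set of facets at distance $i$ from $F$, and let $N(F)=L_0\cup\dots\cup L_\rho$. We claim that either $N(F)$ contains all facets through some vertex, or $|N(F)|=\Omega(\rho^{6/5})$.

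Suppose that the first alternative fails. Let $j\leq i\leq\rho$, and let $u$ be a vertex of a facet in $L_j$. The facets through $u$ form a connected subgraph that leaves $N(F)$, so one of them lies in $L_i$. Hence $L_0,\dots,L_i$ are nonempty, and they use only the at most $5|L_i|$ vertices that occur in $L_i$. It follows that $i+1\leq(5|L_i|)^5$. Summing the resulting bounds on $|L_i|$ proves the claim.

Choose a maximal set $\mathcal N$ of facets with pairwise distances greater than $2\rho$. The sets $N(F)$, $F\in\mathcal N$, are disjoint, so
\[|\mathcal N|\leq m+O(m^2\rho^{-6/5})=O(m^{1.4}).\]
Every facet is within distance $2\rho$ of $\mathcal N$. We can therefore connect $\mathcal N$ using $|\mathcal N|-1$ paths of length at most $4\rho+1$, and then reach every vertex by a further path of length at most $2\rho$. Take a spanning tree of the union of these paths.
\end{proof}

\begin{lemma}\label{cone}
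Let $\tau$ be a face of a sphere $\Delta$ with $0\leq|\tau|\leq d-3$. Let $\T$ be a tree with $t$ nodes in the facet-ridge graph, whose facets all contain $\tau$ and cover all vertices. Then there is a sphere $\Delta'$ with a new vertex $x$ such that:
\begin{enumerate}
\item the facets of $\Delta'$ without new vertices are the facets of $\Delta$ not in $\T$;
\item the graph of $\Delta'$ arises from that of $\Delta$ by adding $O(t)$ new vertices and $O(t)$ edges, each incident with a new vertex;
\item $\tau\cup\{x\}$ lies in $O(t)$ facets of $\Delta'$, and these cover all vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Take disjoint copies of the facets in $\T$, and glue them one at a time along the ridges given by the edges of $\T$. This yields a stacked ball $B$ and a simplicial map $\pi\colon B\to\Delta$. The interior faces of $B$ are its facets and the glued ridges, so $\pi$ identifies only boundary points.

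Order the vertices of $B$ as they appear. Each vertex lies in a common facet with all of its earlier neighbors. Call a vertex \emph{first} if no earlier vertex has the same image under $\pi$. Start with the cone $x*\partial B$. For each vertex $u$ that is not first, from the latest to the earliest, subdivide the edge $xu$ by a new vertex $u^*$. We obtain a ball $B'$ with $\partial B'=\partial B$ in which every interior face contains a new vertex.

The old neighbors of $x$ in $B'$ are the first vertices, and these have distinct images. The old neighbors of $u^*$ are $u$, the earlier neighbors of $u$, and those later neighbors of $u$ that are first. These also have distinct images: $u$ and its earlier neighbors lie in one facet, and the image of a first vertex differs from the images of all vertices before it. Thus $\pi$, extended by the identity on the new vertices, is injective on the closed star of each new vertex. Consequently, retriangulating the interior of $B$ as in $B'$ turns $\Delta$ into a simplicial complex $\Delta'$, which is homeomorphic to $\Delta$.

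Part 1 is clear. Part 2 holds because $B$ has $O(t)$ edges, all on its boundary. For Part 3, note that the link of $x$ is $\partial B$ with each first vertex $u$ renamed $\pi(u)$ and every other vertex $u$ renamed $u^*$. Moreover, $B=\overline\tau*B_1$ for a stacked ball $B_1$ of dimension at least $2$. So the link of $\tau$ in $\partial B$ is $\partial B_1$, and it contains all vertices of $B_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gadgets}]
Let $\Delta\in\F$. Apply Lemma \ref{cone} with $\tau=\emptyset$ and a tree $\T$ from Lemma \ref{steiner}. Continue to apply it, with $\tau$ the set of vertices $x$ created so far and with a spanning tree of the facets containing $\tau$. After $d-2$ applications we have a sphere with a spine, and we have added $O(m^{1.9})$ vertices and edges. Rename the spine $\tau_0$, and number the binding $1,\dots,v$ in order.

Record $\T$, $v$, the numbers given to the original vertices, and the list of chords at new vertices. There are $2^{O(m^{1.9}\log m)}$ possible records, and we keep only the members of $\F$ with the most frequent one. They yield $G$-gadgets, where $G$ consists of the renumbered graph $G_0$ and the listed chords. A sphere with graph $G_0$ yields a full gadget. Distinct spheres yield distinct gadgets, since the facets of $\Delta$ are those in $\T$ together with the facets of the gadget that have only original vertices.
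\end{proof}

\section{The host spheres}
All spheres in this section are $3$-dimensional. We prove the following result.

\begin{theorem}\label{host}
There is an absolute constant $c$ with the following property. Let $G$ be a graph on $[v]$ with $v\geq3$, and let $n$ be sufficiently large. Then there is a bound $3$-sphere $\Sigma$ with $n$ vertices that contains at least $\binom n2/(e(G)+cv)$ chains
\[(u_1,g_1,u_2,g_2,\dots,g_{v-1},u_v)*\overline{ww'},\]
called \emph{sites}, such that:
\begin{enumerate}
\item no two sites share a facet;
\item the non-edges of $\Sigma$ are exactly the pairs $u_iu_j$ with $ij\in G$, taken over all sites, and each of them arises from only one site.
\end{enumerate}
\end{theorem}

We say that the pairs in Part 2 are \emph{reserved} for the site. The plan of the proof is as follows. Lemma \ref{insert} adds the chords of one bound sphere to another at the cost of a few vertices. Lemma \ref{window} provides bound spheres with many sites, and Lemma \ref{optional} allows us to fill the irregular gaps that their chords leave. The last subsection assembles these pieces along a decomposition of a complete graph.

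\subsection{Inserting one sphere into another}
From now on, a path may consist of a single vertex.

\begin{lemma}\label{insert}
Let $\Sigma$ and $\Gamma$ be bound spheres, and let $I_1,\dots,I_q$ be disjoint paths in the binding $C$ of $\Sigma$ that do not cover $C$. Assume that the binding of $\Gamma$ is obtained by joining $I_1,\dots,I_q$ cyclically by edges. Assume also that every chord of $\Gamma$ is either an edge of some $I_j$ or a non-edge of $\Sigma$. Then there is a bound sphere $\Sigma'$ such that:
\begin{enumerate}
\item its graph arises from that of $\Sigma$ by adding the chords of $\Gamma$ and at most $4q$ new vertices, each adjacent to all other vertices;
\item each facet of $\Sigma$ or $\Gamma$ that avoids the respective spine is a facet of $\Sigma'$ and avoids its spine;
\item each path of $C$ that lies in some $I_j$, or avoids all of them, is a path in the binding of $\Sigma'$.
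\end{enumerate}
A single non-edge $ab$ can be added in the same way, with $I_1=(a)$ and $I_2=(b)$.
\end{lemma}
\begin{proof}
We first describe a \emph{move}. Let $xx'$ be the spine. Delete two edges from the binding, leaving paths $Q_1$ and $Q_2$. Join these paths through $x$ and $x'$, in either of the two ways, to form a cycle $C'$. If $Q$ is the binding with just one of the two edges deleted, then $C'$ is a Hamiltonian cycle in the boundary of $Q*\overline{xx'}$. Cap this chain along $C'$. This adds two vertices adjacent to everything, and it removes only facets that contain the spine. The edges from $x$ to inner vertices of $Q_1$ are not in $C'$, so $Q_1*x$ lies in one of the two discs bounded by $C'$. Hence the new sphere contains $Q_1*\overline{xw}$ for some vertex $w$ of the new spine.

Orient each $I_j$ as in the binding of $\Gamma$. Suppose that the current binding contains the path $J=I_1h_1I_2\cdots h_{j-1}I_j$, where $j<q$ and each $h_i$ is a former spine vertex. Traverse the binding in the direction of $J$. After a move that reverses $I_{j+1}$, if necessary, we pass through $I_{j+1}$ backwards and leave it at its first vertex $b$. Delete the edge following $b$ and the edge following the last vertex $a$ of $J$, and rejoin so that $a,x,b$ are consecutive. This extends $J$. Once $j=q$, make a last move with $Q_1=J$. We have made at most $2q$ moves, and every deleted edge joined some $I_j$ to a vertex outside it. The sphere now contains the chain $U=J*\overline{xw}$, and no facet of $U$ contains the whole spine.

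Rename the spine of $\Gamma$ as $xw$. For each $j<q$, subdivide by $h_j$ the facet of $\Gamma$ formed by $xw$ and the edge joining $I_j$ to $I_{j+1}$. Now $\Gamma$ contains $U$, and Lemma \ref{glue} produces $\Sigma'$. To add a single edge $ab$, flip the triangle $h_1xw$ instead of gluing.
\end{proof}

We refer to this operation as \emph{inserting} $\Gamma$. For paths $I=(a_1,\dots,a_k)$ and $J=(b_1,\dots,b_\ell)$, let $I\times J$ be the set of all pairs $a_ib_j$. A subset of $I\times J$ is a \emph{Ferrers set} if, possibly after reversing $I$ or $J$, it is closed under increasing $i$ and under decreasing $j$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item For any cycle there is a bound sphere with this binding in which every pair of its vertices is a chord.
\item Let $F\subseteq I\times J$ be a nonempty Ferrers set. There is a bound sphere whose binding consists of $I$, $J$, and two single vertices $z,z'$, and whose chords are the edges of $I$ and $J$, the pairs in $F$, and edges at $z$ and $z'$. The neighbors of each of $z,z'$ form an interval in each of $I,J$. If $F=I\times J$ and $k+\ell\geq3$, then $z$ and $z'$ can be omitted.
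\end{enumerate}
\end{lemma}
\begin{proof}
For Part 1, take the boundary of a cyclic $4$-polytope, with two consecutive vertices as the spine, and apply Gale's evenness condition.

For Part 2, let $i_0$ be the least $i$ and $j_0$ the greatest $j$ occurring in $F$. Triangulate the polygon $z,a_1,\dots,a_k,z',b_\ell,\dots,b_1$ by joining $z$ to $a_1,\dots,a_{i_0}$, joining $b_1$ to $a_{i_0},\dots,a_k$, joining $a_k$ to $b_1,\dots,b_{j_0}$, and joining $z'$ to $b_{j_0},\dots,b_\ell$. Call this disc $\D$. Then $\partial(\overline{xx'}*\D)$ is a bound sphere with spine $xx'$. Add the remaining pairs $a_ib_j$ of $F$ in order of increasing $j-i$. When $a_ib_j$ is reached, the link of $x'$ contains the triangles $a_ia_{i+1}b_{j-1}$ and $a_{i+1}b_{j-1}b_j$, so flipping $x'a_{i+1}b_{j-1}$ creates $a_ib_j$. If $F=I\times J$, the same construction works for the polygon without $z$ and $z'$.
\end{proof}

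\subsection{Books}
The next two lemmas share a construction. Let $P_1,\dots,P_r$ be disjoint paths, called \emph{rows} and drawn from left to right, where $r$ is odd. For $k<r$, connect $P_k$ to $P_{k+1}$ through a new vertex $z_k$, at their left ends if $k$ is odd and at their right ends if $k$ is even. Close the resulting path into a cycle $C$ using two new adjacent vertices $z,z'$. Start with the join of $C$ and a $3$-cycle $w_*,w_0,w_\infty$.

To \emph{clip} a vertex $u\notin\{z,z'\}$ from the link of an edge $ww'$ is to flip $ww'u$. This removes $u$ from that link and joins its two neighbors there by a new edge. The triangle formed by $u$ and these neighbors then lies in the links of both $w$ and $w'$. For $j=0,1,\dots,\ell-1$, perform the following \emph{step $j$}.
\begin{itemize}
\item[(i)] Optionally, clip from the link of $w_jw_\infty$ some row vertices, each next to some $z_k$ at the time. These vertices are \emph{parked}, and the vertices that remain in this link are \emph{active}. All edges created here are incident with some $z_k$.
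\item[(ii)] Subdivide $w_jw_\infty$ by a new vertex $w_{j+1}$. Its neighbors in $C$ are the active vertices.
\item[(iii)] Optionally, draw \emph{ladders} in the link of $w_jw_{j+1}$. To draw a ladder between $P_k$ and $P_{k+1}$, clip $z_k$ and then clip vertices alternately from the two rows, creating only edges between these rows.
\end{itemize}
All of this is allowed as long as no edge is created twice. If nothing is parked in step $j\geq1$, then the link of $w_j$ consists of the triangles of the ladders of steps $j-1$ and $j$, together with the cones from $w_{j-1}$ and $w_{j+1}$ over the links of $w_{j-1}w_j$ and $w_jw_{j+1}$.

Let $W=(w_1,\dots,w_\ell)$, and let $Q$ be the path that starts with $z',z$ and runs through all of $C$. At the end, the sphere contains the chains
\[Q*\overline{w_*w_0}\quad\text{and}\quad(w_*,w_0,w_1,\dots,w_\ell,w_\infty)*\overline{zz'}.\]
They share one facet, and their union is a stacked ball containing all vertices. The path $Q$ followed by $w_*,w_0,\dots,w_\infty$ is a Hamiltonian cycle in its boundary. Capping along this cycle gives a bound sphere, which we call a \emph{book}. Its binding consists of the rows, the path $W$, and the $r+4$ \emph{single vertices} $z_1,\dots,z_{r-1},z,z',w_*,w_0,w_\infty$. No chord joins two nonconsecutive vertices of a row or of $W$, and no edge of the binding joins two different paths directly.

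\begin{lemma}\label{optional}
Let $L\geq4$, let $P,P'$ be disjoint paths with at most $L$ vertices each, and let $S\subseteq P\times P'$. There are $16$ bound spheres, each with a binding made of $P$, $P'$, two further paths $A,W$ with $L$ vertices each, and $7$ single vertices. Their sets of chords in $P\times P'$ are disjoint, and their union is $S$ with at most one pair omitted. Moreover, in each of the spheres:
\begin{enumerate}
\item the only chords inside any of the four paths are its edges;
\item for each of the five pairs of paths other than $\{P,P'\}$, the non-edges between the two paths form a disjoint union of at most two Ferrers sets;
\item the neighbors of each single vertex form an interval in each path.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\rho\in\{0,1,2,3\}$. Build a book with $\ell=L$ and with rows $P$, $A$, $P'$. Number $P=(u_1,u_2,\dots)$ and $A=(a_1,\dots,a_L)$ starting from $z_1$, and number $P'=(u'_1,u'_2,\dots)$ starting from $z_2$.

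For each $t\geq0$ with $L-4t-\rho\geq1$, do the following. In step $2t$, park vertices of $A$ so that its active part is $a_{2t+1},\dots,a_{L-2t-\rho}$. Then draw the ladder consisting of all pairs $u_ia_k$ with $a_k$ active and $k-i\in\{2t,2t+1\}$. In step $2t+1$, park nothing and draw the mirror-image ladder between $A$ and $P'$, starting from $z_2$. In all remaining steps perform only (ii).

In the first ladder, the $i$-th active edge of $A$ from the left forms a triangle with $u_i$. In the second, the $j$-th active edge from the right forms a triangle with $u'_j$. If $i+j=L-4t-\rho$, these are the same edge $e$, and flipping $e\cup\{w_{2t+1}\}$ creates $u_iu'_j$. Different flips of this kind involve different facets, and they do not affect the spine. So we may perform any subset of them.

As $\rho$ varies, every pair $u_iu'_j$ with $i+j\leq L$ is available. Now use all four ways of orienting $P$ and $P'$. For any pair, some orientation gives $i,j\leq(L+1)/2$. Hence every pair is available in one of the $16$ books, except possibly the pair of middle vertices. Create each available pair of $S$ in exactly one book.

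Parts 1 and 3 are immediate from the construction. For Part 2, note that $u_ia_k$ is a chord exactly when
\[f(k)\leq i\leq k,\qquad\text{where } f(k)=k-1-2\lfloor(L-\rho-k)/2\rfloor.\]
Since $f$ is increasing, the non-edges form the two Ferrers sets $\{i>k\}$ and $\{i\leq k,\ i<f(k)\}$. Similarly, $u'_ja_{L+1-k}$ is a chord exactly when
\[k-\rho-1-2\lfloor(L-k)/2\rfloor\leq j\leq k-\rho,\]
and both bounds increase with $k$. The neighborhoods of $w_1,\dots,w_L$ in $A$ form a decreasing sequence of nonempty intervals, which again leaves two Ferrers sets. Finally, all pairs in $P\times W$ and $P'\times W$ are chords.
\end{proof}

\begin{lemma}\label{window}
Let $r=2v+1$, and let $Y=[y_0,y_1]$ and $T=[t_0,t_1]$ be intervals of integers with $|T|\leq L/3$. For $1\leq k\leq r$, let $P_k$ be a path labeled from left to right by consecutive integers, including all integers in
\begin{equation}\label{range}
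[\,y_0-1+2kt_0,\ \ y_1+1+2(k+1)t_1-2t_0\,].
\end{equation}
Then there is a bound sphere whose binding is made of $P_1,\dots,P_r$, a path $W$ with $L$ vertices, and $r+4$ single vertices, with the following properties.
\begin{enumerate}
\item For each $(y,t)\in Y\times T$, the vertices labeled $y+2kt$ in the rows $k=2,\dots,2v$ form a path $Q_{y,t}$, and the sphere contains a chain $Q_{y,t}*\overline{ww'}$ with $ww'$ an edge of $W$. No two of these chains share a facet.
\item Every chord is an edge of one of the paths, or contains a single vertex, or joins $W$ to a row, or joins a label $a$ in some $P_k$ to the label $a+2t$ or $a+2t+1$ in $P_{k+1}$ for some $t\in T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Build a book with $\ell=L-|T|\geq2|T|$. For $t\in T$, let \emph{column $y$} consist of the vertices labeled $y+2kt$ in the rows $k=1,\dots,r$, and put $j=2(t-t_0)$. In step $j$, park vertices so that the active part of $P_k$ is
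\[
\begin{array}{ll}
{[\,y_0-1+2kt_0,\ \ y_1+1+2kt_1\,]}&\text{if $k$ is odd,}\\[2pt]
{[\,y_0-1+2(k-1)t_0+2t,\ \ y_1+1+2(k+1)t_1-2t\,]}&\text{if $k$ is even,}
\end{array}
\]
except that nothing is parked at the right end of $P_1$ or at the left end of $P_r$. These intervals lie in \eqref{range}, they do not grow with $t$, and they contain the columns $y_0-1,\dots,y_1+1$. Furthermore, if the active neighbor of $z_k$ in $P_k$ has label $a$, then the one in $P_{k+1}$ has label $a+2t$.

We may therefore draw ladders whose edges join labels $a$ in $P_k$ to labels $a+2t$ and $a+2t+1$ in $P_{k+1}$. In step $j$, do this for all odd $k<r$, from $z_k$ up to column $y_1+1$. In step $j+1$, park nothing and do it for all even $k$, from $z_k$ down to column $y_0-1$. No edge is created twice. In all remaining steps perform only (ii).

Before capping, we split $w=w_{j+1}$ for each $t\in T$. The link of $w$ contains all ladders for $t$, and it contains the cone $\D_0$ from $w_{j+2}$ over the link of $ww_{j+2}$. The boundary of $\D_0$ contains $zz'$ and the active part of $P_1$. It contains no vertex of the columns $y_0,\dots,y_1+1$ outside $P_1$, since those vertices were clipped in step $j+1$. For each $y\in Y$ with $y-y_0$ even, take the strip of ladder triangles between columns $y$ and $y+1$, from row $1$ to row $2v$. These strips are disjoint, and each meets $\D_0$ in one boundary edge. Their union with $\D_0$ is thus a disc $\D$ whose boundary contains $Q_{y,t}$ for all $y\in Y$.

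Splitting $w$ along $\D$ creates the chains $Q_{y,t}*\overline{ww'}$. It inserts $w'$ between $w$ and $w_{j+2}$ in the link of $zz'$. It also removes the edge $ww_{j+2}$, because $w_{j+2}$ is interior to $\D$. After all $|T|$ splittings, $W$ is an induced path with $L$ vertices, and we cap as before. Capping does not affect the new chains.
\end{proof}

\subsection{Proof of Theorem \ref{host}}
Put $r=2v+1$ and fix a prime $R>2r$. Let $L$ be a large integer coprime to $(2v)!$, and let $p=RL$. In this proof, \emph{bounded} means bounded independently of $L$. A \emph{unit} is a path with $L$ vertices. A \emph{ring} is a cyclic sequence of $R$ units, with its vertices labeled by $\Z_p$ in order.

\smallskip\noindent\emph{Windows.}
Divide $[0,p-1]$ into intervals $K_1,K_2,K_3$ of size at most $p/3+1$. Divide each $K_b$ into $R+1$ intervals $T$ of size at most $L/3$. A \emph{window of type $(a,b)$} is a set $K_a\times T$ with $T$ one of the parts of $K_b$. The $9(R+1)$ windows partition $\Z_p^2$.

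We now describe a configuration that we call a \emph{module}. It has a ring $X_k$ for each even $k<r$, a ring $X_k^\alpha$ for each odd $k\leq r$ and each of the nine types $\alpha$, and one unit for each window.

Consider a window of type $\alpha$. The interval \eqref{range} has at most $p/3+3+(2r+2)L/3\leq p-L$ elements. So we can open $X_k$ or $X_k^\alpha$ between two consecutive units and obtain a row $P_k$ whose labels lift to consecutive integers covering \eqref{range}. Apply Lemma \ref{window} to these rows, with $W$ the unit of the window. Then subdivide by a new single vertex each edge of the binding that joins two units of a row. The result is a bound sphere, the \emph{window sphere}, whose binding is made of units and boundedly many single vertices. The chains $Q_{y,t}*\overline{ww'}$ are unaffected, and they will be the sites.

A module has $p^2$ sites, and the vertex $u_i$ of the site $(y,t)$ is the vertex $y+4it$ of $X_{2i}$. For $i\neq j$, the number $4(i-j)$ is invertible modulo $p$. Hence each pair in $X_{2i}\times X_{2j}$ equals $u_iu_j$ for exactly one site of the module.

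We take the single vertices of all window spheres of the module to be distinct, pairwise nonconsecutive vertices of one path $Z$ of bounded length. Apart from edges of units, no chord belongs to two window spheres. This is clear for chords that meet $Z$ or the unit of a window. A chord between $X_k$ and $X_{k\pm1}^\alpha$ determines $\alpha=(a,b)$. It then determines $t$, and hence the window, because the residues $2t$ and $2t+1$ with $t\in K_b$ are distinct modulo $p$.

\smallskip\noindent\emph{Filling the gaps.}
Call the following pairs of paths \emph{loose}:
\begin{itemize}
\item a unit of some $X_k$ and a unit of some $X_{k\pm1}^\alpha$;
\item the unit of a window and a unit of a ring;
\item the path $Z$ and a unit of a ring or of a window.
\end{itemize}
There are $O(vR^2)$ loose pairs, with an absolute implied constant. Every chord of a window sphere is an edge of a unit, joins two vertices of $Z$, or joins the two paths of a loose pair.

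For each loose pair $P,P'$, let $S$ be the set of pairs in $P\times P'$ that are not chords of window spheres. Apply Lemma \ref{optional}, adding to the module new units $A,W$ and new single vertices for each of the $16$ spheres. We call the five pairs of paths in Part 2 of that lemma \emph{auxiliary}. For each nonempty Ferrers set arising there, take a sphere from Lemma \ref{basic}(2), again with new single vertices. We refer to all spheres of this paragraph as the \emph{fillers} of the module.

Let $H$ be the graph whose vertices are the units of the module. Its edges are the loose pairs of units, the auxiliary pairs of units, and the pairs formed by a unit of $X_{2i}$ and a unit of $X_{2j}$ with $ij\in G$. This graph does not depend on $L$, and for an absolute constant $c_0$,
\[e(H)\leq(e(G)+c_0v)R^2.\]

\smallskip\noindent\emph{Assembly.}
By Theorem \ref{wilson}, we can fix a large $M$, independent of $L$, and a decomposition of $K_M$ into copies of $H$. Take $M$ disjoint units. Regard each copy of $H$ as a module on these units, with its own path $Z$ and its own single vertices.

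Arrange all units, all paths $Z$, and all single vertices of fillers around a polygon, with a new \emph{spacer} vertex between any two consecutive ones. Let $\D$ be the triangulation of this polygon by the diagonals at one spacer. We start with the bound sphere $\partial(\overline{xx'}*\D)$. Its chords are the edges of the paths and some edges at spacers.

First insert all fillers and, for each unit, a sphere from Lemma \ref{basic}(1) whose binding is that unit closed up by an edge. Each of these spheres uses whole paths, so all paths stay in the binding. Next insert all window spheres. This breaks up the paths $Z$, but no unit. At every insertion the chords to be added are non-edges: within a module this holds by construction, and different modules use different pairs of units. By Lemma \ref{insert}(2), the sites survive this and all later insertions. They share no facets, since each facet of a site contains a chord that belongs to only one window sphere.

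Every pair of units is an edge of one copy of $H$, and the vertices created by insertions are adjacent to everything. The remaining non-edges are therefore of three kinds:
\begin{itemize}
\item[(a)] the reserved pairs, none of which has been added;
\item[(b)] boundedly many pairs omitted in Lemma \ref{optional};
\item[(c)] pairs containing a spacer, a single vertex of a filler, or a vertex of some $Z$.
\end{itemize}
There are boundedly many vertices as in (c). The neighbors of each of them in each unit form an interval, possibly empty, up to the omitted pairs. We can thus cut the binding into boundedly many paths so that the pairs in (b) and (c) form a union of sets $I\times J$, with $I$ and $J$ among these paths. Add these sets one at a time, using Lemma \ref{insert} and the last sentence of Lemma \ref{basic}(2). Only the reserved pairs are now missing.

\smallskip\noindent\emph{Counting.}
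We have made boundedly many insertions, so the sphere has $ML+O(1)$ vertices. The admissible values of $L$ have bounded gaps. To reach a given large $n$, it therefore suffices to add boundedly many vertices one at a time, as follows. Let $xx'$ be the spine, let $Q$ be the binding minus an edge, and replace $Q*\overline{xx'}$ by the cone over its boundary. The apex $w$ is adjacent to everything, $wx$ is a spine, and the sites are untouched. The number of sites is
\[p^2\,\frac{\binom M2}{e(H)}\ \geq\ \frac{L^2\binom M2}{e(G)+c_0v}\ =\ \Big(1-\frac1M-o(1)\Big)\frac{\binom n2}{e(G)+c_0v}.\]
For $M$ large enough in terms of $G$, this proves the theorem with $c=c_0+1$. \hfill$\square$

\section{The number of neighborly $3$- and $4$-spheres}
We first pass from gadgets to spheres with a prescribed number of vertices. For a $3$-sphere $\Sigma$ with a vertex $x$ adjacent to all others, and for a new vertex $a$, put
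\[\Sigma^+=(a*\Sigma)\cup(x*\antst(x,\Sigma)).\]
This is a union of two $4$-balls with common boundary $\Sigma$, so it is a $4$-sphere. It has the same non-edges as $\Sigma$, and the link of $a$ in it is $\Sigma$.

\begin{proposition}\label{pack}
Let $G$ be a graph on $[v]$ with $v\geq 3$. If there are $K\geq1$ distinct $G$-gadgets, then for all large $n$,
\[s(d,n)\geq K^{\binom{n-1}2/(e(G)+cv)}.\]
If there are $K$ distinct full $G$-gadgets, then the same bound holds for $\sn(d,n)$.
\end{proposition}
\begin{proof}
For $d=4$, take the host $\Sigma$ of Theorem \ref{host} with $n$ vertices. For $d=5$, take a host $\Sigma$ with $n-1$ vertices and pass to $\Sigma^+$, with $x$ a vertex of the spine; the sites are then the cones with apex $a$ over the sites of $\Sigma$. In both cases a site is a chain $(u_1,g_1,\dots,u_v)*\overline\tau$.

Choose a gadget for each site. Rename $\tau_0$ as $\tau$ and each $i$ as $u_i$, and for $i<v$ subdivide the facet $\tau\cup\{u_i,u_{i+1}\}$ by $g_i$. The gadget now contains the site, and its edges outside the site are pairs reserved for that site. Glue in the gadgets one after another using Lemma \ref{glue}. The result is a sphere with $n$ vertices, and its graph is complete if all the gadgets are full.

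A facet of a subdivided gadget that is not in its site is not a clique of the site, so it contains a pair reserved for the site. No facet of the host or of another gadget contains such a pair. Each chosen gadget can therefore be read off from the final sphere, and different choices give different spheres.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{graphs}]
Let $\sigma$ and $\nu$ be the lower limits of the two sequences in Theorem \ref{main}. Then $1\leq\nu\leq\sigma\leq\infty$. Apply Propositions \ref{gadgets} and \ref{pack} first to the family of all spheres on $[m]$, with $G_0=K_m$, and then to the family of spheres with a given graph $G_0$ on $[m]$. Letting $n\to\infty$, we obtain
\begin{align}
\log s(d,m)&\leq\big(\tbinom m2+O(m^{1.9})\big)\log\sigma+O(m^{1.9}\log m),\label{all}\\
\log s(d,G_0)&\leq\big(e(G_0)+O(m^{1.9})\big)\log\nu+O(m^{1.9}\log m),\label{one}
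\end{align}
with absolute implied constants. By \eqref{all}, and by \eqref{one} with $G_0=K_m$, the upper limits of the two sequences are at most $\sigma$ and $\nu$, respectively. Hence both limits exist.

Next we check that $\nu_d>1$. By Proposition \ref{pack}, it is enough to find two full $K_4$-gadgets. For $d=4$, apply Lemma \ref{basic}(2) to $F=I\times J$ with $k=\ell=2$, omitting $z$ and $z'$. In the resulting sphere $xa_2b_1$ is a face and $x'a_2b_1$ is not, so interchanging $x$ and $x'$ gives a second gadget. For $d=5$, apply $\Sigma\mapsto\Sigma^+$ to these two gadgets, with spine $axx'$.

If $\nu_d=\infty$, then $\sigma_d=\infty$ and nothing more is claimed. If $\nu_d<\infty$, then \eqref{one} is the inequality of Theorem \ref{graphs}. The last assertion of that theorem follows, since $\sn(d,n)=s(d,K_n)$ and $\nu_d>1$. Finally, summing over all graphs $G$ on $[n]$ gives
\[s(d,n)\leq2^{o(n^2)}\sum_G\nu_d^{\,e(G)}=2^{o(n^2)}(\nu_d+1)^{\binom n2},\]
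and so $\sigma_d\leq\nu_d+1$.
\end{proof}

\begin{remark}
Since $n!=2^{o(n^2)}$, counting spheres up to isomorphism leads to the same limits $\sigma_d$ and $\nu_d$.
\end{remark}

\begin{remark}
Suppose that $\nu_d<\infty$. There are only $2^{o(n^2)}$ graphs on $[n]$ with $o(n^2)$ non-edges. By Theorem \ref{graphs}, the number of spheres with $o(n^2)$ missing edges is therefore at most $2^{o(n^2)}\sn(d,n)$. Thus Conjecture \ref{conj} holds for this $d$ as soon as a $2^{-o(n^2)}$ fraction of all spheres miss only $o(n^2)$ edges.
\end{remark}

Our method does not reach $d\geq6$. There the ball shared with the host would have to contain all edges of a gadget, rather than only its vertices, and we do not know how to arrange this cheaply for an arbitrary sphere. We close with the two questions that remain.

\begin{question}
For $d\in\{4,5\}$, is $\nu_d=\sigma_d$? For $d\geq6$ and $k=\lfloor d/2\rfloor$, do the $\binom nk$-th roots of $s(d,n)$ and $\sn(d,n)$ have limits $\sigma_d$ and $\nu_d$ with $\sigma_d\leq\nu_d+1$?
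\end{question}

\end{document}
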